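\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sin}{\mathbf{s}_{\mathrm{in}}}
\newcommand{\Text}{T_{\mathrm{Ext}}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}

\begin{document}

\title{Quasi-stationary behavior of the Crump--Young chemostat model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Crump--Young model of a chemostat, a birth and death process counting
bacteria interacts with a differential equation for their nutrient. Cloez and
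Fritsch proved that the law of this process, conditioned on survival, converges
at an exponential rate to a quasi-stationary distribution.

We give a short proof of their theorem which needs no hitting time estimate. A
positive eigenfunction is built with the Arzel\`a--Ascoli theorem, and the
classical Harris theorem then gives the convergence. The argument also shows
that their hypothesis comparing the growth and dilution rates can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A chemostat is a vessel in which bacteria consume a continuously renewed
substrate. Its classical models are deterministic \cite{SW95}. To account for
demographic randomness, Crump and O'Young \cite{CY79} proposed a piecewise
deterministic Markov process $Z_t=(X_t,S_t)$, in the sense of \cite{D93}, where
$X_t\in\NN$ counts the bacteria and $S_t\geq0$ is the substrate concentration.
Three mechanisms drive it:
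\begin{itemize}
\item \textit{division}: $X_t$ increases by one at rate $\mu(S_t)X_t$;
\item \textit{washout}: $X_t$ decreases by one at rate $DX_t$;
\item \textit{substrate flow}: $S_t$ is continuous and solves
$S_t'=b_{X_t}(S_t)$ between jumps, where
\[
b_x(s):=D(\Sin-s)-k\,\mu(s)\,x .
\]
\end{itemize}
Here $D,\Sin,k$ are positive constants and $\mu$ is the growth rate. The
corresponding generator is
\[
\LL f(x,s)=b_x(s)\,\partial_sf(x,s)+\mu(s)x\,[f(x+1,s)-f(x,s)]
+Dx\,[f(x-1,s)-f(x,s)].
\]
The population dies out at time $\Text:=\inf\{t\geq0: X_t=0\}$. Collet,
Mart\'inez, M\'el\'eard and San Mart\'in \cite{CMMS} showed that $\Text$ is
almost surely finite and that quasi-stationary distributions (QSD) exist.
Uniqueness under a moment condition and exponential convergence are due to
Cloez and Fritsch \cite{CF}. Theirs is the only proof that we know of.

That proof goes through the non-conservative Harris theorems of
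\cite{BCGM,CV20}. These require a comparison, uniform in time, between the mean
population sizes issued from different initial points. To obtain it, Cloez and
Fritsch bound from below the probability of hitting a prescribed point within a
prescribed time. Such path estimates fill most of their paper, and are delicate
because the point $(x,s)$ cannot be reached when $b_x(s)=0$.

None of this is needed if a positive eigenfunction of the killed semigroup is
available, since a Doob transform then leads back to an ordinary Markov chain.
This reduction is well known; see for instance \cite{FRS,CGY}. The difficulty is
to produce the eigenfunction. The usual route relies on the strong Feller
property, which fails here, as discussed in \cite[Section~2.1]{CJMNR}. General
quasi-compactness criteria that avoid this property are given in \cite{V25}.

We construct the eigenfunction directly, as a limit of normalized resolvents.
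That device comes from classical proofs of the Krein--Rutman theorem (see
\cite{FGM} for an account). Our contribution is the observation that makes it
work for this model. In the variable $s$, the normalized resolvents are
uniformly Lipschitz away from the zero of $b_x$. Near that zero, they are
averages of functions built from the neighboring population sizes $x\pm1$, for
which the same point is regular. They are therefore equicontinuous.

Two ingredients are adapted from \cite{CF} and are proved again in full: the
Lyapunov function, and the use of the time of a last washout to create a
density. Apart from textbook facts, the only result we quote is Harris' theorem
for Markov chains.

\medskip

Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} reduces it to
three properties and then establishes them. The form of Harris' theorem that we
use is recalled in the appendix.

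\section{Main result}
\label{sec:main}

The growth rate is subject to the standing assumption of \cite{CF}.

\begin{hypothesis}
\label{hyp:mu}
The function $\mu\in\mathcal C^1(\RR_+)$ is non-decreasing, vanishes at $0$ and
is positive on $(0,\infty)$.
\end{hypothesis}

For $x\geq1$, the function $b_x$ is strictly decreasing and
$b_x(0)>0>b_x(\Sin)$. Let $\bar s_x$ be its zero, and set
\[
I:=(0,\bar s_1),\qquad E:=\NN^*\times I,\qquad
p^*:=\frac{\mu(\bar s_1)}{D+k\,\mu'(\bar s_1)} .
\]
We write $\xi(f)$ for $\int f\,\dif\xi$. A probability measure $\pi$ on $E$ is a
QSD if $\PP_\pi(Z_t\in\cdot\mid\Text>t)=\pi$ for every $t\geq0$. For $\rho>1$
and $p>0$, consider the functions on $E$
\[
W_{\rho,p}(x,s):=\rho^x+\frac1s+\frac1{(\bar s_1-s)^p},\qquad \psi(x,s):=x .
\]

\begin{theorem}
\label{th:main}
Under Assumption~\ref{hyp:mu}, there are a QSD $\pi$ on $E$ and a number
$\lambda\in(0,D]$ such that $\PP_\pi(\Text>t)=e^{-\lambda t}$ for all $t\geq0$,
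and such that the limit
\begin{equation}
\label{eq:h}
h(z):=\lim_{t\to\infty}e^{\lambda t}\,\PP_z(\Text>t)
\end{equation}
exists in $(0,\infty)$ for every $z\in E$. Moreover, let $\rho>1$,
$p\in(0,p^*)$ and $W:=W_{\rho,p}$. Then $\pi(W)<\infty$, no other QSD on $E$
integrates $W$, and $\sup_Eh/W<\infty$. Finally, there are $C,\omega>0$ such
that, for every probability measure $\xi$ on $E$ with $\xi(W)<\infty$ and every
$t\geq0$,
\begin{equation}
\label{eq:cond}
\sup_{\|f\|_\infty\leq1}\big|\EE_\xi[f(Z_t)\mid\Text>t]-\pi(f)\big|
\leq C\min\left(\frac{\xi(W)}{\xi(\psi)},\frac{\xi(W)}{\xi(h)}\right)e^{-\omega t}
\end{equation}
and
\begin{equation}
\label{eq:uncond}
\sup_{\|f\|_\infty\leq1}\big|e^{\lambda t}\,\EE_\xi[f(Z_t)\1_{\Text>t}]
-\xi(h)\,\pi(f)\big|\leq C\,\xi(W)\,e^{-\omega t}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~2.2]{CF}, which gives the same conclusions when
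$\mu(\bar s_1)>D$ and $p<(\mu(\bar s_1)-D)/(D+k\mu'(\bar s_1))$. The extra range
comes from keeping the extinction rate in the computation of
Lemma~\ref{lem:lyap}. The Yaglom limit for initial points outside $E$
\cite[Corollary~2.3]{CF} is deduced there from the theorem by a separate
argument, which we do not revisit.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Started in $E$, the process remains there until $\Text$ (see
Section~\ref{sec:notation}). Functions on $E$ are extended by $0$ to $\{x=0\}$,
and the killed semigroup is
\[
M_tf(z):=\EE_z[f(Z_t)\1_{\Text>t}],\qquad z\in E .
\]
Fix $\rho>1$ and $p\in(0,p^*)$, and let $W:=W_{\rho,p}$. The letter $C$ stands
for constants that may change from one line to the next. The theorem will follow
from three properties.
\begin{enumerate}
\item Lyapunov bound: there are constants $\eta>D$, $B>0$ and a function
$V:E\to[1,\infty)$, of class $\mathcal C^1$ in $s$, with $W/C\leq V\leq CW$ and
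\begin{equation}
\label{L}\tag{L}
M_tV\leq e^{-\eta t}V+B\qquad\text{for all }t\geq0 .
\end{equation}
In particular, the sublevel sets of $V$ are compact in $E$.

\item Small sets: there are $\tau>0$, a compactly supported probability measure
$\nu$ on $E$ and constants $c_N>0$, $N\in\NN^*$, such that
\begin{equation}
\label{S}\tag{S}
M_\tau\big((x,s),\cdot\big)\geq c_N\,\nu\qquad\text{for all }x\leq N,\ s\in I .
\end{equation}

\item Positive eigenfunction: there are $\lambda\in[0,D]$ and a continuous
function $h$ on $E$, with $0<h\leq V$, such that
\begin{equation}
\label{E}\tag{E}
M_th=e^{-\lambda t}h\qquad\text{for all }t\geq0 .
\end{equation}
\end{enumerate}
We show in Section~\ref{sec:sufficient} that they suffice, and we prove them in
Section~\ref{sec:conditions}.

\subsection{The three properties are sufficient}
\label{sec:sufficient}

\paragraph{Harris' theorem for the Doob transform.}
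By \eqref{E}, the formula $Qg:=e^{\lambda\tau}M_\tau(hg)/h$ defines a Markov
kernel on $E$. We apply Theorem~\ref{th:harris} to it, with $U:=V/h\geq1$.

Fix $\gamma\in(e^{(\lambda-\eta)\tau},1)$. By \eqref{L},
\[
QU\leq\big(e^{(\lambda-\eta)\tau}+Be^{\lambda\tau}/V\big)\,U .
\]
The bracket is at most $\gamma$ outside a compact set. On that set the
right-hand side is bounded, because $h$ is continuous and positive. Hence
$QU\leq\gamma U+B'$ for some $B'$.

Next, given $R>0$, choose $t$ with $e^{(\lambda-\eta)t}\leq1/(2R)$. Then
\[
h=e^{\lambda t}M_th\leq e^{\lambda t}M_tV\leq V/(2R)+Be^{\lambda t},
\]
so that $V\leq2RBe^{\lambda t}$ on $\{U\leq R\}$. Thus $x$ and $h$ are bounded
on this set, and \eqref{S} shows that $Q(z,\cdot)$ dominates there a fixed
positive multiple of the measure $h\,\dif\nu$.

Theorem~\ref{th:harris}, used with $g=f/h$, now yields $\omega>0$ and a
probability measure $m$ with $m(U)<\infty$ such that
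\[
\big|e^{\lambda n\tau}M_{n\tau}f-m(f/h)\,h\big|\leq Ce^{-\omega n\tau}V
\qquad\text{for }|f|\leq V,\ n\in\NN .
\]
As $0<m(1/h)\leq m(U)$, we can define a probability measure by
$\pi(f):=m(f/h)/m(1/h)$, and $\pi(V)<\infty$. From now on, $h$ denotes the
rescaled eigenfunction $m(1/h)\,h$, which is at most $CW$. For $u\in[0,\tau)$,
the positive operator $e^{\lambda u}M_u$ fixes $h$ and maps $V$ below
$e^{D\tau}(1+B)V$. Applying it to the last inequality, we get
\begin{equation}
\label{eq:gap}
\big|e^{\lambda t}M_tf-\pi(f)\,h\big|\leq Ce^{-\omega t}W
\qquad\text{for }\|f\|_\infty\leq1,\ t\geq0 .
\end{equation}

\paragraph{Identification of the limit.}
Integrating \eqref{eq:gap} against $\xi$ gives \eqref{eq:uncond}, and the choice
$f=\1$ gives \eqref{eq:h}. For bounded $f$ and $u\geq0$,
\[
\pi(M_uf)\,h=\lim_{t\to\infty}e^{\lambda t}M_{t+u}f=e^{-\lambda u}\pi(f)\,h .
\]
So $\pi$ is a QSD and $\PP_\pi(\Text>u)=e^{-\lambda u}$. From any state,
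successive washouts cause extinction before time $1$ with positive probability.
Therefore $\lambda>0$.

We also have $\inf_Eh>0$. Indeed, $X$ must visit $1$ before it vanishes. The
strong Markov property at the first such visit, followed by \eqref{S}, gives for
all $z\in E$
\[
\PP_z(\Text>t)\geq\inf_{s\in I}\PP_{(1,s)}(\Text>t)
\geq\inf_{s\in I}\PP_{(1,s)}(\Text>\tau+t)\geq c_1\,\PP_\nu(\Text>t).
\]
Multiplying by $e^{\lambda t}$ and letting $t\to\infty$, we find
$h(z)\geq c_1\nu(h)>0$.

\paragraph{The conditional law.}
For $\|f\|_\infty\leq1$, put $y_f:=e^{\lambda t}\xi(M_tf)$. The conditional
expectation in \eqref{eq:cond} is $y_f/y_\1\in[-1,1]$, so \eqref{eq:uncond}
gives
\[
\xi(h)\,\big|y_f/y_\1-\pi(f)\big|\leq|\xi(h)-y_\1|+|y_f-\xi(h)\pi(f)|
\leq C\,\xi(W)\,e^{-\omega t}.
\]
Thus the left-hand side $\Delta$ of \eqref{eq:cond} is at most
$Ce^{-\omega t}\xi(W)/\xi(h)$. Since $\Delta\leq2$ and $\inf_E h>0$, it follows
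that
\[
\Delta\leq\sqrt{2\Delta}\leq C\,\xi(W)^{1/2}e^{-\omega t/2}
\leq C\,\frac{\xi(W)}{\xi(\psi)}\,e^{-\omega t/2},
\]
where the last step uses $\xi(\psi)^2\leq\xi(\psi^2)\leq C\xi(W)$. This proves
\eqref{eq:cond}, after halving $\omega$.

\paragraph{Uniqueness.}
If $\xi$ is a QSD with $\xi(W)<\infty$, then \eqref{eq:cond} forces $\xi=\pi$.
If $\xi$ is a Dirac mass, \eqref{eq:cond} identifies $\pi$ as a limit in which
$(\rho,p)$ does not appear. So $\pi$ does not depend on $(\rho,p)$, and neither
do $\lambda$ and $h$. This completes the deduction of Theorem~\ref{th:main}.

\subsection{Notation for the flow}
\label{sec:notation}

For $x\geq1$, let $\phi_x^t(s)$ be the solution at time $t$ of $S'=b_x(S)$
started from $s\geq0$. It is increasing in $s$. As $t$ grows, it moves
monotonically towards $\bar s_x$, without reaching it unless $s=\bar s_x$. Since
$b_x'\leq-D$,
\begin{equation}
\label{eq:contract}
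|\phi_x^t(s)-\phi_x^t(s')|\leq e^{-Dt}|s-s'| .
\end{equation}
For $s>0$, the sequence $b_x(s)$ decreases strictly to $-\infty$, so $\bar s_x$
decreases strictly to $0$. Consequently every flow $\phi_x$ preserves $I$, and
the process stays in $E$ until $\Text$.

On $E$, the total jump rate is at most $qx$, where $q:=D+\mu(\bar s_1)$.
Comparison with a Yule process thus rules out explosion. Extinction occurs at
rate $D\1_{x=1}\leq D$, whence
\begin{equation}
\label{eq:survival}
M_t\1\geq e^{-Dt}.
\end{equation}

\subsection{Proof of the three properties}
\label{sec:conditions}

\subsubsection{Lyapunov bound}

Up to constants, the function below is the one used in
\cite[Lemma~3.5]{CF}.

\begin{lemma}
\label{lem:lyap}
Property \eqref{L} holds.
\end{lemma}

\begin{proof}
Since $p<p^*$, we can choose $\delta\in(0,1)$ and then $\eta$ such that
\begin{equation}
\label{eq:eta}
D<\eta<D+(1-\delta)\mu(\bar s_1)-p\,\big(D+k\mu'(\bar s_1)\big).
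\end{equation}
Let $\alpha:=(\rho-1)/k$ and $V:=V_0+V_1+V_2$, where
\[
V_0(x,s):=\rho^xe^{\alpha s},\qquad V_1(x,s):=\frac1s,\qquad
V_2(x,s):=\frac{\1_{x=1}+\delta\1_{x\geq2}}{(\bar s_1-s)^p}.
\]
Clearly $V\geq1$ and $W/C\leq V\leq CW$. We claim that $(\LL+\eta)V$ is bounded
from above on $E$.

By the choice of $\alpha$, the terms containing $\mu$ cancel in $\LL V_0$, so
\[
(\LL+\eta)V_0\leq\big[\alpha D\Sin+\eta-D(1-1/\rho)\,x\big]V_0 .
\]
With $c:=D(\Sin-\bar s_1)>0$ and $\ell:=\max_{[0,\bar s_1]}\mu'$, we have
$\mu(s)\leq\ell s$ on $I$ and
\[
(\LL+\eta)V_1\leq-\frac{c}{s^2}+\frac{k\ell x+\eta}{s}
\leq\frac{(k\ell x+\eta)^2}{4c}.
\]
As $\rho^x\leq V_0\leq C\rho^x$, the sum of these two bounds is bounded from
above.

For the last term, recalling that $V_2(0,\cdot)=0$ and that $b_x\leq b_2$ for
$x\geq2$,
\[
\frac{\LL V_2}{V_2}(x,s)\leq
\begin{cases}
\dfrac{p\,b_1(s)}{\bar s_1-s}-(1-\delta)\mu(s)-D&\text{if }x=1,\\[3mm]
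\dfrac{p\,b_2(s)}{\bar s_1-s}+\dfrac{2D}{\delta}&\text{if }x\geq2 .
\end{cases}
\]
Let $s\uparrow\bar s_1$. Then $b_1(s)/(\bar s_1-s)\to D+k\mu'(\bar s_1)$, so the
first expression has a limit smaller than $-\eta$ by \eqref{eq:eta}. The second
tends to $-\infty$, because $b_2(\bar s_1)<0$. Hence there is $s_0\in I$ such
that $(\LL+\eta)V_2\leq0$ for $s>s_0$ and all $x$. For $s\leq s_0$, both
expressions and $V_2$ are bounded. This proves the claim.

We may thus write $(\LL+\eta)V\leq\eta B$ with $B>0$. Let $\sigma_n$ be the
first time at which $V(Z_t)\geq n$. Dynkin's formula, localized to the compact
set $\{V\leq n\}$, gives
\[
\EE_z\big[e^{\eta(t\wedge\sigma_n)}V(Z_{t\wedge\sigma_n})\big]
\leq V(z)+Be^{\eta t}.
\]
By Section~\ref{sec:notation}, $\sigma_n\to\infty$ almost surely, and Fatou's
lemma yields \eqref{L}.
\end{proof}

\subsubsection{Small sets}

As in \cite[Lemma~3.8]{CF}, the density comes from the time of a washout from
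two bacteria to one. We need only one time $\tau$, and taking it large removes
the need to steer the substrate beforehand.

\begin{lemma}
\label{lem:small}
Property \eqref{S} holds.
\end{lemma}

\begin{proof}
First, $\inf_{s\in I}\PP_{(x,s)}(X_1=2)>0$ for each $x\geq1$. For $x\geq2$, the
probability that the jumps in $[0,1]$ are exactly $x-2$ washouts is at least
$e^{-qx}D^{x-2}/(x-2)!$. For $x=1$, the probability that the only jump in
$[0,1]$ is a division is at least
$e^{-2q}\int_0^1\mu(\phi_1^u(0))\,\dif u>0$.

Now start from $(2,s)$, and fix an interval
$J=[j_1,j_2]\subset(\bar s_2,\bar s_1)$ with $j_1<j_2$. By \eqref{eq:contract},
there is $t_0$ such that $\phi_2^{t_0}(s)\leq j_1$ and $\phi_1^{t_0}(s)\geq j_2$
for all $s\in I$. If the only jump in $[0,t_0]$ is a washout at time $u$, then
$Z_{t_0}=(1,\Gamma(u))$, where
\[
\Gamma(u):=\phi_1^{t_0-u}\big(\phi_2^u(s)\big),\qquad u\in[0,t_0].
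\]
By \eqref{eq:contract}, $\Gamma$ is Lipschitz with constant
$\beta:=\sup_I|b_1|+\sup_I|b_2|$. Its range contains $J$, since
$\Gamma(0)\geq j_2$ and $\Gamma(t_0)\leq j_1$. A Borel set $A\subset J$
therefore equals $\Gamma(\Gamma^{-1}(A))$, and its Lebesgue measure satisfies
$|A|\leq\beta\,|\Gamma^{-1}(A)|$. Hence
\[
\PP_{(2,s)}\big(Z_{t_0}\in\{1\}\times A\big)
\geq2De^{-2qt_0}\,|\Gamma^{-1}(A)|\geq2De^{-2qt_0}\beta^{-1}|A| .
\]
By the Markov property, \eqref{S} holds with $\tau=1+t_0$ and with $\nu$ the
uniform law on $\{1\}\times J$.
\end{proof}

\subsubsection{Positive eigenfunction}

\begin{lemma}
\label{lem:eigen}
Property \eqref{E} holds.
\end{lemma}

\begin{proof}
\textit{Step 1: approximate eigenfunctions.} For $\theta\in\RR$, let
\[
R_\theta:=\int_0^\infty e^{\theta t}M_t\,\dif t,\qquad
r(\theta):=\sup_E\frac{R_\theta V}{V}\in(0,\infty].
\]
The function $r$ is non-decreasing. It is finite for $\theta<0$ by \eqref{L},
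and $r(D)=\infty$ by \eqref{eq:survival}. By Tonelli's theorem,
$R_\theta^{n+1}=\int_0^\infty\frac{t^n}{n!}e^{\theta t}M_t\,\dif t$ on
non-negative functions, so for $\varepsilon>0$
\[
R_{\theta+\varepsilon}V=\sum_{n\geq0}\varepsilon^nR_\theta^{n+1}V
\leq\sum_{n\geq0}\varepsilon^nr(\theta)^{n+1}\,V .
\]
Thus $\{r<\infty\}$ is open, and equals $(-\infty,\lambda)$ for some
$\lambda\in[0,D]$. Take $\theta_n<\lambda$ increasing to $\lambda$. By monotone
convergence, $\varepsilon_n:=1/r(\theta_n)\to0$. We set
\[
g_n:=\varepsilon_nR_{\theta_n}V,\qquad\text{so that}\qquad \sup_E g_n/V=1 .
\]

We shall use two identities. The Markov property at time $t$ gives
\begin{equation}
\label{eq:markov}
g_n=e^{\theta_nt}M_tg_n+\varepsilon_n\int_0^te^{\theta_nu}M_uV\,\dif u .
\end{equation}
The strong Markov property at the minimum of $t$ and the first jump time gives
\begin{equation}
\label{eq:jump}
g_n(x,s)=e^{-A_n(t)}g_n\big(x,\phi_x^t(s)\big)
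+\int_0^te^{-A_n(u)}F_n\big(x,\phi_x^u(s)\big)\,\dif u ,
\end{equation}
where $A_n(t):=\int_0^ta_n(x,\phi_x^u(s))\,\dif u$ and
\begin{align*}
a_n(x,s)&:=(D+\mu(s))\,x-\theta_n\ \geq\ D(x-1),\\
F_n(x,s)&:=\mu(s)x\,g_n(x+1,s)+Dx\,g_n(x-1,s)+\varepsilon_nV(x,s).
\end{align*}
Since $g_n\leq V$, the non-negative functions $g_n$, $a_n$ and $F_n$ are bounded
on compact subsets of $E$, uniformly in $n$.

\medskip
\textit{Step 2: equicontinuity.} Fix $x\geq1$, and let $J\subset I$ be a compact
interval not containing $\bar s_x$. Any two points of $J$ can be labeled $s,s'$
so that $s'=\phi_x^t(s)$, with $t\leq|s-s'|/\min_J|b_x|$ and the trajectory
staying in $J$ up to time $t$. Then \eqref{eq:jump} gives
$|g_n(x,s)-g_n(x,s')|\leq Ct$. So $g_n(x,\cdot)$ is Lipschitz on $J$, uniformly
in $n$.

It remains to treat the points $(x,\bar s_x)$, which belong to $E$ only for
$x\geq2$. Let $J\subset I$ be a compact interval containing $\bar s_x$ in its
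interior, and containing neither $\bar s_{x-1}$ nor $\bar s_{x+1}$. The previous
paragraph applies to $g_n(x\pm1,\cdot)$ on $J$, and $a_n(x,\cdot)\geq D$. Hence
$(F_n/a_n)(x,\cdot)$ is Lipschitz on $J$, uniformly in $n$. For $s\in J$,
letting $t\to\infty$ in \eqref{eq:jump} gives
\[
g_n(x,s)=\int_0^\infty\frac{F_n}{a_n}\big(x,\phi_x^u(s)\big)\,
A_n'(u)e^{-A_n(u)}\,\dif u .
\]
As $A_n'e^{-A_n}$ is a probability density on $\RR_+$, this is an average of
values of $(F_n/a_n)(x,\cdot)$ at points lying between $s$ and $\bar s_x$. In
particular $g_n(x,\bar s_x)=(F_n/a_n)(x,\bar s_x)$, and
\[
|g_n(x,s)-g_n(x,\bar s_x)|\leq C\,|s-\bar s_x|
\qquad\text{for all }s\in J\text{ and all }n .
\]

The sequence $(g_n)$ is thus equicontinuous at every point of $E$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
continuous function $h$ with $0\leq h\leq V$. Dominated convergence in
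\eqref{eq:markov} gives $h=e^{\lambda t}M_th$.

\medskip
\textit{Step 3: $h$ is not identically zero.} Fix $\kappa\in(e^{D-\eta},1)$.
By \eqref{eq:markov} with $t=1$ and \eqref{L}, for $n$ large,
\[
g_n\leq e^D(e^{-\eta}V+B)+\varepsilon_ne^D(1+B)V\leq\kappa V+Be^D .
\]
So $g_n/V\leq(1+\kappa)/2<1$ outside the compact set
$K:=\{V\leq2Be^D/(1-\kappa)\}$. It follows that $\sup_Kg_n/V=1$, and then that
$\sup_Kh/V=1$.

\medskip
\textit{Step 4: $h$ is positive.} Passing to the limit, \eqref{eq:jump} holds
with $(h,\lambda,0)$ in place of $(g_n,\theta_n,\varepsilon_n)$. Suppose that
$h(x,s)=0$. Both terms on the right-hand side then vanish for every $t$. The
first shows that $h(x,\phi_x^t(s))=0$. The second has a continuous integrand,
which must vanish at $u=0$; as $\mu(s)>0$, this means that $h(x\pm1,s)=0$.

The zero set of $h$ therefore has the form $\NN^*\times H$, where $H\subset I$
is preserved by every flow $\phi_x$. If $H$ contains a point $s$, it contains
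$[s,\bar s_1)$, by following $\phi_1$. It also contains $(\bar s_x,s]$ for all
large $x$, by following $\phi_x$. Since $\bar s_x\to0$, we get $H=I$, which
contradicts Step~3. So $H$ is empty.
\end{proof}

\appendix

\section{Harris' theorem}

The following statement combines Theorems~1.2 and~3.2 of Hairer and Mattingly
\cite{HM}, whose proofs are short and elementary.

\begin{theorem}
\label{th:harris}
Let $Q$ be a Markov kernel on a measurable space $E$, and let
$U:E\to[1,\infty)$ be measurable. Assume that:
\begin{itemize}
\item $QU\leq\gamma U+B'$ for some $\gamma\in(0,1)$ and $B'\geq0$;
\item for some $R>2B'/(1-\gamma)$, there are $\epsilon>0$ and a probability
measure $\nu'$ such that $Q(z,\cdot)\geq\epsilon\nu'$ whenever $U(z)\leq R$.
\end{itemize}
Then $Q$ has an invariant probability measure $m$ with $m(U)<\infty$, and there
are $C,\omega>0$ such that $|Q^ng-m(g)|\leq Ce^{-\omega n}U$ for all $n\in\NN$
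and all measurable $g$ with $|g|\leq U$.
\end{theorem}

\end{document}
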